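\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{conv*}{Conventions}

\DeclareMathOperator{\cox}{Cox}
\DeclareMathOperator{\clg}{Cl}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ff}{\mathcal F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
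\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\AAA}{\mathbb A}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\tD}{\tilde\Delta}

\begin{document}
\centerline{\bf SINGULARITIES OF COX RINGS OF VARIETIES}
\centerline{\bf WITH A REDUCTIVE GROUP ACTION}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Vezier proved that the Cox ring of an almost homogeneous variety of complexity one is log terminal exactly when its subalgebra of $U$-invariants is Platonic. We extend this criterion to all actions of connected reductive groups, with no assumption on the complexity or on the existence of a dense orbit. Log terminality and log canonicity of the Cox ring are both read off from a pair obtained as a quotient by a Borel subgroup. We also characterize terminal singularities, and give a sufficient condition for the Gorenstein property.

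In complexity one, the Cox ring is always Gorenstein and all the criteria are combinatorial. We show moreover that the multiplicities of the colors always form a Platonic tuple. It follows that the theorems of Hochster--Roberts and Boutot hold for every subgroup of complexity at most one, reductive or not. Boutot's theorem fails in complexity two.
\end{abstract}

\section{Introduction}

Consider a normal variety $X$ whose class group is finitely generated and whose invertible regular functions are constant. Its \textit{Cox ring} $\cox(X)$ is then well defined, and when this ring is finitely generated, its spectrum $\tX$ is the \textit{total coordinate space} of $X$ (\cite{ADHL}). The singularities of $\tX$ reflect global properties of $X$. If $X$ is projective and $\QQ$-factorial, then $\tX$ is log terminal if and only if $X$ is of Fano type, and log canonical if and only if $X$ is of Calabi--Yau type (\cite{GOST}, \cite{KO}). The canonical sheaf of $\tX$ is always invertible (\cite{Braun}), but $\tX$ need not be Cohen--Macaulay.

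Suppose that a connected reductive group $G$ acts on $X$. Let $B$ be a Borel subgroup and $U$ its unipotent radical. The \textit{complexity} of $X$ is the transcendence degree of $k(X)^B$. For torus actions of complexity one, Arzhantsev, Braun, Hausen and Wrobel characterized log terminality by means of Platonic tuples (\cite{ABHW}). Vezier deduced from their work that if $X$ is almost homogeneous of complexity one, then $\tX$ is log terminal if and only if $\cox(X)^U$ is a Platonic ring (\cite[3.4.3]{Vezier}). Almost homogeneous $\SL_2$-threefolds are studied further in \cite{VezierSL2}, and Cox rings of horospherical varieties of complexity one are computed in \cite{LT}.

Our first goal is to remove both hypotheses from Vezier's theorem, and to treat the other classes of singularities of the minimal model program. In Section \ref{SecU}, we attach to $X$ a \textit{quotient pair} $(Y,\Delta)$. The variety $Y$ has function field $k(X)^B$, its prime divisors are the images of the $B$-stable prime divisors of $X$ that do not dominate it, and
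\[
\Delta=\sum_Q\Big(1-\frac1{m_Q}\Big)Q,
\]
where $m_Q$ is the largest multiplicity occurring in the pullback of $Q$ to $X$. For diagonalizable groups, such pairs were used by Achinger, Ilten and S\"u\ss{} to study $F$-splitting and $F$-regularity (\cite{AIS}). Let $\tD$ be the $\QQ$-divisor induced by $\Delta$ on the total coordinate space $\tY$. We obtain (\ref{PropPres}, \ref{ThmLC}, \ref{ThmGor}, \ref{ThmCrepant}):

\begin{thm*}
Let $X$ be a normal $G$-variety of any complexity, with finitely generated class group and only constant invertible regular functions. Then $\cox(X)$ is finitely generated if and only if $\cox(Y)$ is. In this case, set $W:=\spec\cox(X)^U$.
\begin{enumerate}
\item $\tX$ is log terminal $\iff$ $W$ is log terminal $\iff$ $(\tY,\tD)$ is Kawamata log terminal.
\item $\tX$ is log canonical $\iff$ $W$ is log canonical $\iff$ $(\tY,\tD)$ is log canonical.
\item If $\cox(Y)$ is Cohen--Macaulay, then $\cox(X)$ is Gorenstein.
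\item $\tX$ is terminal if and only if it is log terminal and no crepant divisor over $W$ extends to a $G$-invariant geometric valuation of $k(\tX)$.
\end{enumerate}
\end{thm*}

\noindent As a consequence, a projective $\QQ$-factorial $G$-variety with finitely generated Cox ring is of Fano type, or of Calabi--Yau type, exactly when its quotient pair is (\ref{CorFano}). This may be compared with \cite{BGLM}, where it is shown that GIT quotients of varieties of Fano type are of Fano type. The converse of the third assertion is false (\ref{ExCM}), and terminality cannot be read off from $W$ alone (\ref{RemE8}).

Section \ref{SecC1} is devoted to complexity one. There, $Y$ is $\AAA^1$ or $\PP^1$, and the criteria become numerical (\ref{ThmC1}).

\begin{thm*}
Let $X$ be a normal rational $G$-variety of complexity one with only constant invertible regular functions. Then $\cox(X)$ is Gorenstein. If $Y=\AAA^1$, or if $\Delta$ is supported on at most two points, then $\tX$ is terminal. If $Y=\PP^1$, then
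\[
\tX\text{ is log terminal}\iff\deg\Delta<2,\qquad
\tX\text{ is log canonical}\iff\deg\Delta\le2.
\]
\end{thm*}

\noindent The inequality $\deg\Delta<2$ is the Platonic condition. In the remaining cases, terminality is decided by testing finitely many explicit vectors against the $G$-invariant valuations of $k(X)$.

We then ask which divisors can violate the Platonic condition. The answer is that the colors alone never do (\ref{ThmColors}), so that the condition is automatic for homogeneous spaces. Knop proved that $\Oo(G/H)$ is finitely generated when $G/H$ has complexity at most one (\cite{KnopHilbert}). We determine the singularities of this algebra (\ref{CorHom}, \ref{ThmBoutot}).

\begin{thm*}
Let $H\subset G$ be a closed subgroup such that $G/H$ has complexity at most one. For every affine $G$-variety $V$ with rational singularities, the finitely generated algebra $\Oo(V)^H$ has rational singularities, and hence is Cohen--Macaulay. This applies in particular to $\Oo(G/H)$. If the invertible regular functions on $G/H$ are constant, then $\cox(G/H)$ has Gorenstein canonical singularities.
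\end{thm*}

\noindent The bound on the complexity is optimal, even among finitely generated algebras of invariants (\ref{ExHesse}).

\begin{conv*}
The base field $k$ is algebraically closed of characteristic zero, and varieties are integral. Results stated over $\mathbb C$ in the literature are used through the Lefschetz principle. We write $\Gamma_M$ for the diagonalizable group with character group $M$.

We freely replace $G$ by a finite cover. In particular, $G=G'\times C$ with $G'$ semisimple and simply connected, and $C$ a torus. We fix a maximal torus $T\subset B$. The simple module of highest weight $\lambda$ is $V_\lambda$. For a simple root $\alpha$, the minimal parabolic subgroup is $P_\alpha$. Root vectors $\xi_\gamma$ are chosen so that $[\xi_\alpha,\xi_{-\alpha}]=\alpha^\vee$. They act on $G$-algebras by locally nilpotent derivations.

A \textit{geometric valuation} of a function field is a valuation $v=c\ord_E$, where $c\in\QQ_{\ge0}$ and $E$ is a prime divisor on a normal model. Restrictions to subfields, and extensions to finite field extensions, are again geometric (\cite[App.~B]{Timashev}). For a non-zero rational form $\omega$ of top degree, we set $a_v(\omega):=c(1+\ord_E\omega)$. By the ramification formula, this number is unchanged under finite field extensions. If $\omega$ generates the canonical module of a normal affine variety $Z$ and $v\geq0$ on $\Oo(Z)$, then $a_v(\omega)$ is the \textit{log discrepancy} $a_Z(v)$. We follow \cite{KM} for singularities of pairs, and abbreviate Kawamata log terminal and log canonical as klt and lc. By equivariant resolution, both properties can be tested on the valuations invariant under a given connected group of automorphisms. A \textit{crepant divisor} over $Z$ is an exceptional prime divisor of log discrepancy $1$. If $Z$ is klt, there are finitely many of them (\cite[2.36]{KM}), so each is invariant under any connected group acting on $Z$.

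The following known results will be used.
\begin{itemize}
\item[(F1)] An integral $G$-algebra $R$ is finitely generated if and only if $R^U$ is. In this case, $R$ has rational singularities if and only if $R^U$ has. Also, $R$ has an increasing $\NN$-filtration with
\[
\gr R\simeq\bigoplus_\lambda R^U_\lambda\otimes V_\lambda\simeq(R^U\otimes\Oo(G)^{U^-})^T,
\]
and $R^H\simeq(R\otimes\Oo(G)^H)^G$ for every closed subgroup $H$ (\cite{Popov}, \cite[App.~D]{Timashev}).
\item[(F2)] For a normal variety with invertible canonical sheaf, klt, canonical and rational singularities are the same (\cite[5.24]{KM}). So are lc and Du Bois singularities (\cite{KK}, \cite{Kovacs}).
\item[(F3)] Rational and Du Bois singularities descend to algebras of invariants of reductive groups (\cite{Boutot}, \cite[2.4]{Kovacs}). A variety is Du Bois in a neighborhood of any Du Bois Cartier divisor (\cite{KS}).
\end{itemize}
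\end{conv*}

\section{The algebra of $U$-invariants}\label{SecU}

Throughout, $X$ is a normal $G$-variety with $\Oo(X)^*=k^*$ and $\clg(X)$ finitely generated. We set
\[
R:=\cox(X),\qquad A:=R^U,\qquad\Gamma:=\Gamma_{\clg(X)}.
\]
The ring $R$ is a normal domain whose homogeneous units are constant. Up to scalars, its non-zero homogeneous elements are the canonical sections $s_D$ of the effective divisors $D$, and this correspondence turns sums into products (\cite[1.5]{ADHL}). The action of $G$ lifts to a graded action on $R$ (apply \cite[4.2.3.2]{ADHL} to the smooth locus). If $D$ is $B$-stable, then $s_D$ is a $B$-eigenvector, whose weight we denote $\lambda_D$. These eigenvectors span $A$.

\subsection{Quotient pair}

Let $D$ be a $B$-stable prime divisor of $X$. We call $D$ \textit{horizontal} if $\ord_D$ is trivial on $k(X)^B$, and \textit{vertical} otherwise. In the second case, the restriction of $\ord_D$ is $l_Dv_D$, where $l_D$ is a positive integer and $v_D$ is a geometric valuation with value group $\ZZ$.

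\begin{lem}
There is a smooth quasi-projective variety $Y$ with function field $k(X)^B$ whose prime divisors correspond exactly to the valuations $v_D$. There are finitely many horizontal divisors. Over each prime divisor of $Y$ lie finitely many vertical divisors, and over all but finitely many of them lies a single $D$, with $l_D=1$.
\end{lem}
\begin{proof}
By Rosenlicht's theorem and generic smoothness, some non-empty $B$-stable open subset $X_0$ has a smooth geometric quotient $X_0\to Y_0$, with $Y_0$ smooth and affine. The $B$-stable prime divisors meeting $X_0$ correspond bijectively to the prime divisors of $Y_0$, and satisfy $l_D=1$. Only finitely many others remain. Choose a smooth projective variety, with a birational morphism to a compactification of $Y_0$, on which the finitely many remaining $v_D$ are realized by prime divisors. Then remove the finitely many prime divisors which do not correspond to any $v_D$.
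\end{proof}

The variety $Y$ is unique up to isomorphism in codimension one. We write $D\mid Q$ when $v_D=\ord_Q$, and put $\pi^*Q:=\sum_{D\mid Q}l_DD$. The resulting map $\pi^*$ on Weil divisors is injective and satisfies $\pi^*\divi_Y(f)=\divi_X(f)$. A divisor $E$ is effective if and only if $\pi^*E$ is. In particular, $\Oo(Y)=\Oo(X)^B$ and $\Oo(Y)^*=k^*$.

\begin{defn}
The \textit{quotient pair} of $X$ is $(Y,\Delta)$, where $\Delta:=\sum_Q(1-1/m_Q)Q$ and $m_Q:=\max_{D\mid Q}l_D$.
\end{defn}

\subsection{The algebra $\cox(X)^U$}

Choose $s_D$ for each $B$-stable prime divisor, and extend this choice multiplicatively to all $B$-stable divisors. The algebra $A$ is graded by the subgroup $M$ of $\clg(X)\times\hat T$ generated by the degrees $([D],\lambda_D)$. The fraction $s_D$ has degree zero if and only if $D$ is the divisor of an element of $k(X)^B$. Hence $\pi^*$ embeds $\clg(Y)$ in $M$, so that $\clg(Y)$ is finitely generated. For a divisor $E$ on $Y$, the component of $A$ of degree $[E]$ is
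\[
H^0(Y,\Oo_Y(E))\,s_{\pi^*E}.
\]
Thus $\bigoplus_{c\in\clg(Y)}A_c$ is the Cox ring of $Y$, in which the canonical section of $E$ is $s_{\pi^*E}$.

\begin{nota}
Let $Q_1,\dots,Q_n$ be distinct prime divisors of $Y$, including all those whose pullback is not prime. Write $\pi^*Q_i=\sum_jl_{ij}D_{ij}$ and $m_i:=m_{Q_i}$, and let $f_i\in\cox(Y)$ be the canonical section of $Q_i$. Let $D_1,\dots,D_p$ be the horizontal divisors.
\end{nota}

The next result is due to Hausen and S\"u\ss{} for tori (\cite{HS}). For complexity one, see \cite{Ponomareva} and \cite[3.2.3]{Vezier}.

\begin{prop}\label{PropPres}
The algebra $A$ is a free $\cox(Y)$-module, and $T_{ij}\mapsto s_{D_{ij}}$, $S_h\mapsto s_{D_h}$ defines an isomorphism
\[
\cox(Y)[T_{ij},S_1,\dots,S_p]\Big/\Big(\prod_jT_{ij}^{l_{ij}}-f_i\Big)_{1\le i\le n}\simeq A.
\]
Moreover, $\cox(X)$ is finitely generated if and only if $\cox(Y)$ is.
\end{prop}
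\begin{proof}
The left-hand side is spanned over $\cox(Y)$ by the monomials divisible by none of the $\prod_jT_{ij}^{l_{ij}}$. These correspond to the effective $B$-stable divisors $D'$ such that $D'\not\ge\pi^*Q$ for all $Q$. Every effective $B$-stable divisor has the form $D'+\pi^*E$ with $E$ effective, so the $s_{D'}$ span $A$ over $\cox(Y)$. If $s_{D'}$ and $s_{D''}$ have the same degree in $M/\clg(Y)$, then $D'-D''=\pi^*E$ for some $E$. A positive coefficient of $E$ at $Q$ would give $D'\geq\pi^*Q$, and a negative one $D''\geq\pi^*Q$. Thus $D'=D''$. It follows that the $s_{D'}$ form a basis, which proves the first two claims. Since $\cox(Y)$ is the algebra of invariants of $\Gamma_{M/\clg(Y)}$ in $A$, it is finitely generated if and only if $A$ is. We conclude by (F1).
\end{proof}

From now on, we suppose that these algebras are finitely generated. We set $W:=\spec A$ and $\tD:=\sum_i(1-1/m_i)\divi(f_i)$, a $\QQ$-divisor on $\tY$. By the proposition, $W=W_1\times\AAA^p$, where $\Oo(W_1)$ is generated by the canonical sections of the vertical divisors.

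\subsection{Canonical forms}

For a parabolic subgroup $P\supset B$ with Levi subgroup $L\supset T$, the $L$-algebra $R^{P_u}$ is normal, and its invariants under $U\cap L$ form $A$. It is therefore finitely generated, and we set $Z_P:=\spec R^{P_u}$. Thus $Z_G=\tX$ and $Z_B=W$. For $P=G$, the first assertion below is Braun's theorem \cite{Braun}.

\begin{lem}\label{LemForms}
\begin{enumerate}
\item The canonical module of $Z_P$ is freely generated by an $L\times\Gamma$-eigenvector $\omega_{Z_P}$.
\item Let $D$ be a $B$-stable prime divisor of $X$. The divisor of $s_D$ on $Z_P$ is reduced, and $\Gamma$ permutes its components transitively. Each component dominates a component of the divisor of $s_D$ on $W$, and $q:Z_P\to W$ is smooth at its generic point.
\end{enumerate}
\end{lem}
\begin{proof}
The $\clg(X)$-homogeneous elements of $R^{P_u}$ are the canonical sections of the effective $P_u$-stable divisors. As $P_u$ is connected, the components of such a divisor are $P_u$-stable. So $R^{P_u}$ is factorially graded, and its graded primes are the $s_D$ with $D$ prime. By \cite[1.5.3.3]{ADHL}, every $\Gamma$-invariant Weil divisor on $Z_P$ is the divisor of a homogeneous fraction. The graded primes then correspond to the reduced $\Gamma$-orbits of prime divisors.

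Dividing a $\Gamma$-eigenvector of the canonical module by an equation of its divisor, we get a free generator which is a $\Gamma$-eigenvector. Such a generator is unique up to a scalar, hence is an $L$-eigenvector. Finally, $s_DR^{P_u}\cap A=s_DA$, which gives the dominance. The element $s_D$ is a uniformizer on both components, whence the smoothness.
\end{proof}

We have to understand the $T$-weight $\kappa$ of $\omega_W$. For a simple root $\alpha$ and a $B$-stable prime divisor $D$, set $n_\alpha(D):=\langle\lambda_D,\alpha^\vee\rangle\ge0$. We say that $\alpha$ \textit{moves} $D$ if $n_\alpha(D)>0$, that is, if $D$ is not $P_\alpha$-stable. In this case,
\begin{equation}\label{EqLND}
s_D\text{ does not divide }\xi_{-\alpha}s_D.
\end{equation}
Indeed, if $\partial$ is a locally nilpotent derivation of a domain and $f$ divides $\partial f$, then $\partial f=0$. The divisors moved by some simple root are the \textit{colors}. The other $B$-stable prime divisors are $G$-stable.

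\begin{defn}
Let $\Sigma$ be the set of simple roots that move some color. By analogy with the spherical case, $\alpha\in\Sigma$ is of \textit{type $b$} if it moves a single color $D$, and $n_\alpha(D)=1$.
\end{defn}

Such a color $D$ is horizontal. Indeed, a function $f\in k(X)^B$ has weight $\sum_{D'}\ord_{D'}(f)\lambda_{D'}=0$, and pairing with $\alpha^\vee$ gives $\ord_D(f)=0$.

\begin{lem}\label{LemKappa}
The integer $\langle\kappa,\alpha^\vee\rangle$ equals $0$ if $\alpha\notin\Sigma$, $1$ if $\alpha$ is of type $b$, and $2$ otherwise.
\end{lem}
\begin{proof}
If $\alpha\notin\Sigma$, then $\alpha^\vee(\GG_m)$ acts trivially on $W$. Let $\alpha\in\Sigma$ and $Z:=Z_{P_\alpha}$. The general fibers of $q:Z\to W$ are curves tangent to the non-zero vector field $\xi_\alpha$. Contracting with this vector field, as in \cite{KnopCanonical}, we get
\[
\iota_{\xi_\alpha}\omega_Z=\psi\,q^*\omega_W,
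\]
where $\psi$ is a rational $B\times\Gamma$-eigenfunction. Up to a scalar, $\psi$ is a Laurent monomial in the $s_D$. By \ref{LemForms}, the form $q^*\omega_W$ is regular and non-zero at the generic points of each $\divi(s_D)$. Hence $\psi\in A$. For $f\in\Oo(Z)$, the identity $(\xi_\alpha f)\,\omega_Z=\psi\,df\wedge q^*\omega_W$ shows in the same way that $\psi$ divides $\xi_\alpha f$.

Taking $f=\xi_{-\alpha}s_D$, we see that $\psi$ divides $s_D$ for every $D$ moved by $\alpha$. Suppose that $\psi$ is not constant. Then $\alpha$ moves a single $D$, and $\psi=s_D$ up to a scalar. Taking $f=\xi_{-\alpha}^2s_D$, we find that $s_D$ divides $2(n_\alpha(D)-1)\xi_{-\alpha}s_D$. By (\ref{EqLND}), $\alpha$ is of type $b$. Conversely, suppose that $\alpha$ is of type $b$. Then $\Oo(Z)$ is generated by $s_D$, $\xi_{-\alpha}s_D$, and functions killed by $\xi_{\pm\alpha}$. So $\xi_\alpha$ vanishes along $\divi(s_D)$, and $\psi$ is not constant.

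The weight of $\omega_Z$ is orthogonal to $\alpha^\vee$. Hence the weight of $\psi\,\omega_W$ pairs to $2$ with $\alpha^\vee$, and the lemma follows.
\end{proof}

\section{Singularities of the total coordinate space}

\subsection{Homogeneous valuations}

Consider a finitely generated domain graded by a finitely generated abelian group $N$, which is generated by the degrees that occur. Let $F$ be its field of fractions, $F^h$ the group of non-zero homogeneous fractions, and $F_0$ the subfield of degree zero. Choose $t_1,\dots,t_r\in F^h$ whose degrees form a basis of $N\otimes\QQ$, and write $\dlog t:=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}$. For a non-zero form $\eta$ of top degree of $F_0$, the form $\eta\wedge\dlog t$ depends on the $t_i$ only up to a scalar. The following lemma is standard in the theory of torus actions.

\begin{lem}\label{LemVal}
Let $\chi:F^h\to\QQ$ be a group morphism whose restriction to $F_0^*$ is a geometric valuation $u$. The $\Gamma_N^\circ$-invariant valuations $v$ of $F$ extending $\chi$ form a single, finite, $\Gamma_N$-orbit. They are geometric with value group $\chi(F^h)$, and
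\[
a_v(\eta\wedge\dlog t)=a_u(\eta).
\]
\end{lem}
\begin{proof}
The field $F_1$ of $\Gamma_N^\circ$-invariants is the Kummer extension of $F_0$ spanned by the homogeneous fractions of torsion degree. The extensions of $u$ to $F_1$ are conjugate, and agree with $\chi$ on these fractions. The value group of an extension, modulo that of $u$, is the character group of the inertia group. Each of these characters is the weight of a homogeneous fraction, so the value group is $\chi(F^h\cap F_1)$. For suitable $t_i$, we have $F=F_1(t_1,\dots,t_r)$. A valuation of $F$ is $\Gamma_N^\circ$-invariant if and only if $v(\sum_mg_mt^m)=\min_mv(g_mt^m)$ for all $g_m\in F_1$. This proves the first claim, and gives the value group.

Suppose that $u$ is non-trivial. Replacing each $t_i$ by a power of it times an element of $F_0$, we can assume that $v(t_i)=0$. If $u=c\ord_E$, then $v$ restricts to $c\ord_{E\times\GG_m^r}$ on $F_0(t_1,\dots,t_r)$. As $F$ is finite over this field, $v$ is geometric and the formula holds. If $u$ is trivial and $v$ is not, we can assume that $v(t_1)>0$ and $v(t_i)=0$ for $i>1$. Then $v$ restricts to a multiple of $\ord_{t_1=0}$, and both sides vanish.
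\end{proof}

\subsection{Log terminality and log canonicity}

\begin{lem}\label{LemDiscW}
Let $w$ be a $\Gamma_M^\circ$-invariant geometric valuation of $k(W)$ which is non-negative on $A$, and let $u$ be its restriction to $k(\tY)$. Then
\begin{align}
a_W(w)&=a_{\tY}(u)-\sum_iw(f_i)+\sum_{i,j}w(T_{ij})+\sum_hw(S_h)\label{EqW1}\\
&=a_{(\tY,\tD)}(u)+\sum_{i,j}\Big(1-\frac{l_{ij}}{m_i}\Big)w(T_{ij})+\sum_hw(S_h).\label{EqW2}
\end{align}
\end{lem}
\begin{proof}
The canonical module of $\tY$ has a free generator $\omega_{\tY}$, by \ref{LemForms} applied to the trivial group. By \ref{PropPres}, $W$ is flat over $\tY$, and it is a complete intersection over the smooth locus of $\tY$. Its canonical module is thus generated by the residue of
\[
\omega_{\tY}\wedge\bigwedge dT_{ij}\wedge\bigwedge dS_h\Big/\prod_i\Big(\prod_jT_{ij}^{l_{ij}}-f_i\Big).
\]
Complete the monomials $\prod_jT_{ij}^{l_{ij}}$ by $t_1,\dots,t_r$ to a basis over $\QQ$ of the group of Laurent monomials in the $T_{ij}$ and $S_h$. Up to a scalar, the residue is
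\[
\frac{\prod T_{ij}\prod S_h}{\prod f_i}\;\omega_{\tY}\wedge\dlog t.
\]
Apply \ref{LemVal} to the grading by $M/\clg(Y)$, for which $F_0=k(\tY)$. This gives (\ref{EqW1}), and (\ref{EqW2}) follows from $w(f_i)=\sum_jl_{ij}w(T_{ij})$.
\end{proof}

\begin{lem}\label{LemRees}
If $\gr R$ is Cohen--Macaulay (resp.\ Du Bois), then so is $R$.
\end{lem}
\begin{proof}
The Rees algebra $\mathcal R:=\bigoplus_{j\ge0}R_{\le j}t^j$ is finitely generated, and $\mathcal R/t\mathcal R=\gr R$. So the property holds near the divisor $t=0$, by (F3) in the Du Bois case. The locus where it fails is closed and $\GG_m$-stable. As $\mathcal R$ is $\NN$-graded with $t$ of degree one, every orbit closure meets $t=0$, and this locus is empty. Hence $R[t^{\pm1}]$ has the property, and so has $R$.
\end{proof}

\begin{thm}\label{ThmLC}
The following assertions are equivalent.
\begin{enumerate}
\item $\tX$ is klt (resp.\ lc).
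\item $W$ is klt (resp.\ lc).
\item $(\tY,\tD)$ is klt (resp.\ lc).
\end{enumerate}
\end{thm}
\begin{proof}
We begin with the equivalence of 1 and 2. Both $\tX$ and $W$ have trivial canonical sheaf, so the klt case follows from (F1) and (F2), as in \cite{Vezier}. For the lc case we pass through Du Bois singularities, as in \cite[Cor.~B]{GM}. The variety $\mathcal B:=\spec\Oo(G)^U$ is factorial with rational singularities, hence canonical. Its product with an lc variety is lc, hence Du Bois. If $\tX$ is lc, then $W=(\tX\times\mathcal B)/\!/G$ is Du Bois by (F3), and lc by (F2). If $W$ is lc, then $\spec\gr R$, a quotient of $W\times\mathcal B$ by $T$, is Du Bois. By \ref{LemRees} and (F2), $\tX$ is lc.

Suppose that 3 holds. As $l_{ij}\le m_i$, all the terms of (\ref{EqW2}) are non-negative, so $W$ is lc. In the klt case, the first term is positive unless $u$ is trivial. If $u$ is trivial, then all the $w(T_{ij})$ vanish, and some $w(S_h)$ is positive as soon as $w$ is non-trivial. So $W$ is klt.

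Suppose that 2 holds. Number the divisors so that $l_{i1}=m_i$, and let $W^\circ\subset W$ be the open subset where $T_{ij}\ne0$ for all $j\ge2$. Forgetting the $T_{i1}$ defines a finite surjective morphism from $W^\circ$ to the product of $\tY$, a torus and $\AAA^p$. It extracts, for each $i$, an $m_i$-th root of $f_i$ times a unit. The divisors $\divi(f_i)$ on $\tY$ are reduced and have no common component. So $K_{W^\circ}$ is the pullback of $K_{\tY}+\tD$, and 3 follows from \cite[5.20]{KM}.
\end{proof}

\subsection{Varieties of Fano type and of Calabi--Yau type}

A projective $\QQ$-factorial pair $(V,\Delta)$ is of \textit{Calabi--Yau type} if $(V,\Delta+\Theta)$ is lc for some effective $\Theta\sim_\QQ-K_V-\Delta$. It is of \textit{Fano type} if $\Theta$ can be chosen big with $(V,\Delta+\Theta)$ klt. We need the version for pairs of the theorems of \cite{GOST} and \cite{KO}, and include a proof.

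\begin{lem}\label{LemGOST}
Let $V$ be a normal projective $\QQ$-factorial variety with finitely generated Cox ring, $\Delta$ an effective $\QQ$-divisor, and $\tD$ the induced divisor on $\tilde V$. Then $(\tilde V,\tD)$ is klt (resp.\ lc) if and only if $(V,\Delta)$ is of Fano type (resp.\ Calabi--Yau type).
\end{lem}
\begin{proof}
By \ref{LemVal}, the geometric valuations $v$ invariant under $\Gamma_{\clg(V)}^\circ$ are described, up to conjugacy, by the pairs $(u,\ell)$ of a geometric valuation of $k(V)$ and a linear form on $\clg(V)_\QQ$, via $v(s_E)=u(E)+\ell(E)$. Let $\eta$ be a form of top degree on $V$, with divisor $K_V$. The characteristic space is a torsor over the smooth locus of $V$, so $s_{-K_V}\,\eta\wedge\dlog t$ generates the canonical module of $\tilde V$. Setting $\Lambda:=-K_V-\Delta$, we get
\[
a_{(\tilde V,\tD)}(v)=a_{(V,\Delta)}(u)+\ell(\Lambda).
\]
If $\Theta\sim_\QQ\Lambda$ is effective, this is the sum of $a_{(V,\Delta+\Theta)}(u)$ and $u(\Theta)+\ell(\Theta)$. When $v\ge0$ on $\cox(V)$, the second term is non-negative. It is positive if moreover $u$ is trivial, $\ell\neq0$ and $\Theta$ is big. This proves one implication.

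Conversely, suppose that $(\tilde V,\tD)$ is lc (resp.\ klt). Let $s_{E_1},\dots,s_{E_d}$ generate $\cox(V)$. Taking $u$ trivial, we see that $\Lambda$ lies in the cone spanned by the $E_j$ (resp.\ in its interior). So the rational polyhedron $\Pi:=\{c\in\QQ_{\ge0}^d:\sum c_jE_j\sim_\QQ\Lambda\}$ is non-empty. For non-trivial $u$, duality in linear programming gives
\[
\min\{\ell(\Lambda):u(E_j)+\ell(E_j)\ge0\text{ for all }j\}=-\min_{c\in\Pi}\sum_jc_ju(E_j).
\]
The last minimum is attained at a vertex. Choose $m\ge2$ such that $m\sum c_jE_j\in|m\Lambda|$ for every vertex $c$. Then $a_{(V,\Delta)}(u)\ge\frac1m\min_{E\in|m\Lambda|}u(E)$ for all non-trivial $u$, with strict inequality in the klt case. By Bertini's theorem on a log resolution of $\Delta$ and $|m\Lambda|$, we can take $\Theta=\frac1mE$ for a general $E\in|m\Lambda|$.
\end{proof}

If $X$ is projective, then $\Oo(Y)=k$. Choose an ample class on $Y$ in the interior of a full-dimensional GIT chamber of $\tY$. The corresponding quotient $\bar Y$ is projective and $\QQ$-factorial, and contains $Y$ with a complement of codimension $\ge2$ (\cite[3.1--3.3]{ADHL}). Applying \ref{LemGOST} to $X$ and to $\bar Y$, together with \ref{ThmLC}, we obtain the

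\begin{cor}\label{CorFano}
A normal projective $\QQ$-factorial $G$-variety with finitely generated Cox ring is of Fano type (resp.\ Calabi--Yau type) if and only if $(\bar Y,\Delta)$ is.
\end{cor}

\subsection{The Gorenstein property}

In this section and the next one, $P\supset B$ is the parabolic subgroup whose Levi subgroup has as simple roots those outside $\Sigma$. The weights of $A$ and the weight $\kappa$ are characters of $P$.

\begin{thm}\label{ThmGor}
If $\cox(Y)$ is Cohen--Macaulay, then $\cox(X)$ is Gorenstein.
\end{thm}
\begin{proof}
By \ref{PropPres} and \ref{LemForms}, $W$ is Gorenstein. By \ref{LemForms} and \ref{LemRees}, it suffices to show that $Z_0:=\spec\gr R$ is Cohen--Macaulay. We use Kempf's method of collapsing (\cite{Kempf}). On the flag variety $\Ff:=G/P^-$, let $\Ll_\lambda$ be the invertible sheaf with $H^0(\Ff,\Ll_\lambda)=V_\lambda$. Consider
\[
\rho:\mathcal E:=\spec_{\Ff}\bigoplus_\lambda A_\lambda\otimes\Ll_\lambda\longrightarrow\Ff.
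\]
This is the homogeneous fiber bundle with fiber $W$. It is Gorenstein, with canonical sheaf $\mathcal K_{\mathcal E}=\rho^*(\mathcal K_\Ff\otimes\Ll_\kappa)$. We have $\Oo(\mathcal E)=\gr R$. The $\Ll_\lambda$ are globally generated, so $\mathcal E$ is closed in $Z_0\times\Ff$ and $g:\mathcal E\to Z_0$ is proper. They have no higher cohomology, so $\mathbf Rg_*\Oo_{\mathcal E}=\Oo_{Z_0}$.

By \ref{LemKappa}, the sheaf $\Ll_\kappa$ is ample. Kodaira's vanishing theorem gives
\[
H^i(\mathcal E,\mathcal K_{\mathcal E})=\bigoplus_\lambda A_\lambda\otimes H^i(\Ff,\mathcal K_\Ff\otimes\Ll_{\kappa+\lambda})=0\quad\text{for }i>0.
\]
By Grothendieck duality, $\mathbf Rg_*\mathcal K_{\mathcal E}$ is a dualizing complex of $Z_0$. It is concentrated in one degree, so $Z_0$ is Cohen--Macaulay.
\end{proof}

\begin{ex}\label{ExCM}
The converse is false. Let $S_0\subset k^5$ be the cone over a smooth sextic threefold, and $S:=S_0\times S_0\subset k^5\otimes k^2$. This cone is a complete intersection which is smooth in codimension three, hence it is factorial by Grothendieck's theorem. It is stable under the normalizer $N$ of the diagonal torus $T\subset\SL_2$. The $\SL_2$-variety $X:=\SL_2\times^NS$ has class group $\hat N=\ZZ/2\ZZ$, and $\tX=\SL_2\times^TS$ is Gorenstein. On the other hand, $W=(\AAA^2\times S)/\!/T$ is the cone over the Segre embedding of $V\times V$, where $V\subset\PP^5$ is the sextic fourfold with affine cone $S_0\times\AAA^1$. Since $H^4(V\times V,\Oo)\ne0$, the variety $W$ is not Cohen--Macaulay. By \ref{PropPres}, neither is $\tY$.
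\end{ex}

\subsection{Crepant divisors}

We now compare the discrepancies of $\tX$ and $W$. If $v$ is a $G$-invariant valuation of $k(\tX)$, the subspaces $\{v\ge c\}$ of $R$ are $G$-submodules. So $v$ is constant on each simple submodule minus the origin, and is determined by its restriction to $A$. It is non-negative on $R$ as soon as it is so on $A$.

\begin{lem}\label{LemTau}
Let $\alpha\in\Sigma$ be not of type $b$, and let $D$ be moved by $\alpha$. The ideal of $R$ generated by $G\cdot s_D$ contains a homogeneous element $\tau\in A$ not divisible by $s_D$. Moreover, $\alpha$ is orthogonal to the simple roots outside $\Sigma$.
\end{lem}
\begin{proof}
Write $s:=s_D$ and $\nu:=n_\alpha(D)$. If $\alpha$ moves another color $D'$, take the transvectant
\[
\tau:=\nu\,s\,\xi_{-\alpha}s_{D'}-n_\alpha(D')\,s_{D'}\,\xi_{-\alpha}s.
\]
Otherwise $\nu\ge2$, and we take $\tau:=\nu\,s\,\xi_{-\alpha}^2s-(\nu-1)(\xi_{-\alpha}s)^2$. In both cases, $\tau$ is killed by $\xi_\beta$ for every simple root $\beta$, and it is not divisible by $s$ in view of (\ref{EqLND}). Its weight is $\lambda_D+\lambda_{D'}-\alpha$ or $2\lambda_D-2\alpha$. As all the weights of $A$ are orthogonal to the simple roots outside $\Sigma$, so is $\alpha$.
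\end{proof}

Let $2\rho_P$ be the sum of the roots of $P_u$. For $\alpha\in\Sigma$, we have $\langle2\rho_P,\alpha^\vee\rangle\ge2$, with equality if $\alpha$ is orthogonal to the simple roots outside $\Sigma$. The exponents below are those that appear in Brion's formula for the canonical divisor of a spherical variety (\cite{Brion}, and see \cite{LL} for complexity one).

\begin{prop}\label{PropDisc}
There is a monomial $\varphi=\prod s_D^{b_D}$, with $b_D=\langle2\rho_P,\alpha^\vee\rangle-1>0$ if $D$ is moved by a root $\alpha$ of type $b$ and $b_D=0$ otherwise, which has the following property. If $v=\ord_E$ is $G$-invariant and non-negative on $R$, then its restriction $w$ to $k(W)$ has value group $\ZZ$, and
\[
a_{\tX}(v)=a_W(w)+w(\varphi).
\]
\end{prop}
\begin{proof}
As the weights of $A$ are characters of $P$, we have $R^{P_u}=A$, whence $k(\tX)^{P_u}=k(W)$. Take a monomial $s$ in the $s_D$ whose weight pairs positively with $\alpha^\vee$ for all $\alpha\in\Sigma$. The stabilizer of the line $ks$ is $P$. The simple module $V$ generated by $s$ defines an equivariant rational map $\tX\dashrightarrow\PP(V^*)$. By the local structure theorem (\cite{BLV}), the open subset $\{s\ne0\}$ of $\PP(V^*)$ has a $P_u$-equivariant morphism to $P_u$. In particular, $P_u$ acts generically freely on $\tX$. Let $\xi$ be the exterior product of the root vectors of $P_u$, and define $\varphi$ by
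\[
\iota_\xi\,\omega_{\tX}=\varphi\,q^*\omega_W.
\]
As in the proof of \ref{LemKappa}, we have $\varphi=\prod s_D^{b_D}$ up to a scalar, with all $b_D\ge0$.

Realize $E$ as a $G$-stable prime divisor on a smooth $G$-variety birational to $\tX$ (\cite[\S19]{Timashev}). Since $v$ is constant on $V\setminus\{0\}$, the above rational map is defined at the generic point of $E$, and sends it into $\{s\ne0\}$. So $E$ meets a $P_u$-stable open subset of the form $P_u\times S$, along $P_u\times E_S$. Here $k(S)=k(W)$ and $w=\ord_{E_S}$. On this open subset, $\omega_{\tX}=\varphi\,\theta\wedge\omega_W$ for an invariant volume form $\theta$ on $P_u$. This proves the formula.

It remains to compute the $b_D$. If $D$ is $G$-stable, the formula applied to a component of $\divi(s_D)$ reads $1=1+b_D$. Comparing weights, we get for $\alpha\in\Sigma$
\[
\sum_Db_Dn_\alpha(D)=\langle2\rho_P-\kappa,\alpha^\vee\rangle.
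\]
If $\alpha$ is of type $b$, this gives the stated value by \ref{LemKappa}. Otherwise the right-hand side vanishes by \ref{LemKappa} and \ref{LemTau}, so $b_D=0$ for all $D$ moved by $\alpha$.
\end{proof}

\begin{thm}\label{ThmCrepant}
Suppose that $\tX$ is klt. Restriction of valuations is a bijection from the crepant divisors over $\tX$ to the crepant divisors over $W$ that extend to a $G$-invariant geometric valuation of $k(\tX)$. Hence $\tX$ is terminal if and only if no crepant divisor over $W$ has such an extension.
\end{thm}
\begin{proof}
Both $\tX$ and $W$ are canonical, by \ref{ThmLC} and (F2). Let $v$ be crepant over $\tX$. It is $G\times\Gamma^\circ$-invariant, hence determined by its restriction $w$. By \ref{PropDisc}, we have $a_W(w)=1$ and $w(\varphi)=0$. Suppose that $w$ is a prime divisor of $W$. Being $T\times\Gamma^\circ$-stable, it is a component of some $\divi(s_D)$. If $D$ is $G$-stable, then $w$ is also the restriction of a component of $\divi(s_D)$ on $\tX$. This component is then equal to $v$, which is absurd. Also, $D$ is not moved by a root of type $b$, since $w(\varphi)=0$. In the remaining case, the element $\tau$ of \ref{LemTau} satisfies $v(\tau)>0$ and $w(\tau)=0$, again absurd. So $w$ is crepant.

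Conversely, let $w$ be crepant over $W=W_1\times\AAA^p$, with a $G$-invariant geometric extension $v$. Since $w$ is invariant under the translations of $\AAA^p$, all the $w(S_h)$ vanish. The colors moved by roots of type $b$ are horizontal, so $w(\varphi)=0$. By \ref{PropDisc}, $v$ has value group $\ZZ$ and $a_{\tX}(v)=1$. Moreover, $v$ is $\Gamma^\circ$-invariant because $w$ is. If $v$ were a prime divisor of $\tX$, it would thus be a component of some $\divi(s_D)$, and $w$ would be a prime divisor of $W$ by \ref{LemForms}. So $v$ is crepant.
\end{proof}

\begin{rem}
If $X$ is spherical, then $Y$ is a point and $W$ is an affine space. So $\tX$ is terminal. When $\tX$ is locally factorial, this is contained in \cite[6.1]{Pasquier}.
\end{rem}

\section{Normal rational $G$-varieties of complexity one}\label{SecC1}

Let $X$ be a normal rational $G$-variety of complexity one with $\Oo(X)^*=k^*$. Its class group is finitely generated (\cite[Sec.~3.1]{Vezier}). The smooth rational curve $Y$ has only constant units. So either $Y=\tY=\AAA^1$, or $Y=\PP^1$ and $\tY=\AAA^2$. In the second case, $\tD$ is supported on lines through the origin.

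\subsection{Combinatorial criteria}

\begin{defn}
Suppose that $Y=\PP^1$. A \textit{crepant vector} is a family $(e_D)$ of non-negative integers, indexed by the vertical divisors, with the following two properties. The numbers $d_y:=\sum_{D\mid y}l_De_D$ are equal to a common value $d>0$, except for at most one $y\in\PP^1$, where $d_y>d$. Moreover,
\begin{equation}\label{EqCrepant}
2d+\sum_{y\in\PP^1}\Big(\sum_{D\mid y}e_D-d\Big)=1.
\end{equation}
A crepant vector is \textit{$G$-invariant} if the map $f\mapsto\sum_De_D\ord_D(f)$, defined on the group $k(X)^{(B)}$ of $B$-eigenfunctions, is the restriction of a $G$-invariant geometric valuation of $k(X)$.
\end{defn}

In the language of \cite[\S16]{Timashev}, the last condition says that the corresponding point of the hyperspace of $X$ lies in the set of $G$-valuations. The proof below shows that there are finitely many crepant vectors when $\deg\Delta<2$.

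\begin{thm}\label{ThmC1}
\begin{enumerate}
\item The ring $\cox(X)$ is Gorenstein.
\item If $Y=\PP^1$, then $\tX$ is klt if and only if $\deg\Delta<2$, and lc if and only if $\deg\Delta\le2$.
\item If $Y=\AAA^1$, or if $\Delta$ is supported on at most two points, then $\tX$ is terminal.
\item In all other cases, $\tX$ is terminal if and only if $\deg\Delta<2$, $X$ is almost homogeneous, and no crepant vector is $G$-invariant.
\end{enumerate}
\end{thm}
\begin{proof}
The first assertion follows from \ref{ThmGor}. The blow-up of the origin is a log resolution of $(\AAA^2,\tD)$, and its exceptional curve has log discrepancy $2-\deg\Delta$. So the second assertion follows from \ref{ThmLC}. If $Y=\AAA^1$, the equations of $W$ read $\prod_jT_{ij}^{l_{ij}}=t-c_i$ with distinct $c_i\in k$. At most one of these monomials vanishes at a given point, so $W$ is smooth by the Jacobian criterion. Then $\tX$ is terminal by \ref{ThmLC} and \ref{ThmCrepant}. We can now assume that $Y=\PP^1$ and $\deg\Delta<2$.

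We first describe the crepant divisors over $W$. Let $w$ be as in \ref{LemDiscW}, with $w(S_h)=0$ for all $h$, and set $e_D:=w(s_D)$. The restriction $u$ of $w$ to $k(\AAA^2)$ is invariant under homotheties. So it is monomial in suitable linear coordinates, with weights $d$ and $d_{y_0}\ge d$, and $d_y=d$ for $y\neq y_0$. We have $a_{\AAA^2}(u)=d+d_{y_0}$. Including $y_0$ among the $Q_i$, we deduce from (\ref{EqW1}) that $a_W(w)$ is the left-hand side of (\ref{EqCrepant}).

Suppose that $w$ is crepant. If $d=0$, then $\sum e_D=1$, and $w$ is a component of some $\divi(s_D)$ by \ref{LemVal}. So $d>0$, and $(e_D)$ is a crepant vector. Conversely, a crepant vector, extended by zero on horizontal divisors, defines a morphism $s_D\mapsto e_D$ on homogeneous fractions. Its restriction to $k(Y)^*$ is $(d_{y_0}-d)\ord_{y_0}$. By \ref{LemVal}, it extends to a $\ZZ$-valued geometric valuation $w$, and $a_W(w)=1$. As $W$ is canonical, the value group of $w$ is $\ZZ$. Its center lies over the origin of $\AAA^2$, hence has codimension $\ge2$ by flatness. So $w$ is crepant.

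If $\Delta$ is supported on $\{y_1,y_2\}$, the term of (\ref{EqCrepant}) at any other point is $d_y-d\ge0$. The left-hand side is then at least $\sum_{D\mid y_1}e_D+\sum_{D\mid y_2}e_D\ge2$. There is no crepant vector, and the third assertion follows from \ref{ThmCrepant}.

Next, we show that $\tX$ is terminal if and only if no crepant vector is $G$-invariant. If a crepant divisor over $W$ has a $G$-invariant geometric extension, we restrict the latter to $k(X)$ and see that the associated vector is $G$-invariant. Conversely, let $(e_D)$ be a crepant vector induced by a $G$-invariant geometric valuation $v_0$ of $k(X)$. Every divisor class of $X$ has a $B$-stable representative. So the group of homogeneous fractions of $R$ is generated by $k(X)^*$ and the group of homogeneous fractions of $A$, which intersect in $k(X)^{(B)}$. By \ref{LemVal}, there is a $\Gamma^\circ$-invariant geometric valuation $v$ extending $v_0$ with $v(s_D)=e_D$. For homogeneous $f$, the map $g\mapsto v_0(g\cdot f/f)$ is a morphism from $G$ to a cyclic subgroup of $\QQ$. It is trivial, as $G$ is generated by divisible subgroups. So $G$ permutes the finitely many possible choices of $v$, and fixes them for the same reason. The restriction of $v$ to $k(W)$ is crepant by the above, so $\tX$ is not terminal by \ref{ThmCrepant}.

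Finally, suppose that $\Delta$ is supported on three points and that $X$ is not almost homogeneous. The field $k(X)^G\ne k$ is algebraically closed in $k(X)$, so it equals $k(X)^B$. Hence all vertical divisors are $G$-stable, and $G'$ acts trivially on $\Oo(W_1)$. In the decomposition $R=\bigoplus_\lambda A_\lambda\otimes V_\lambda$ under $G'$, each $A_\lambda$ is free over $\Oo(W_1)$, with a basis of monomials in the $S_h$. So $\tX\to W_1$ is faithfully flat. Number the divisors so that $l_{i1}=m_i$, and consider the locus of $W_1$ lying over the origin of $\AAA^2$ where $T_{ij}\ne0$ for $j\ge2$. It has codimension two. Along it, the differentials of the three equations with $m_i>1$ are the $-df_i$, which are linearly dependent. So $W_1$ is singular in codimension two, and so is $\tX$ by flatness. By \cite[5.18]{KM}, $\tX$ is not terminal.
\end{proof}

\begin{rem}\label{RemE8}
The inequality $\sum_y(1-1/m_y)<2$ holds if and only if the tuple $(m_y)$ is Platonic. This is the case if and only if every tuple obtained by choosing one multiplicity over each point is Platonic. For almost homogeneous $X$, we thus recover \cite[3.4.3]{Vezier}.

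Terminality is not determined by $\cox(X)^U$. Let $F\subset\SL_2$ be the binary icosahedral group. The $\SL_2$-variety $\SL_2/F$ and the $\GG_m$-surface $\AAA^2/F$ are affine and factorial, and both have $W=\AAA^2/F$. The first is smooth, and the second is not terminal.
\end{rem}

\subsection{Multiplicities of the colors}

For $y\in Y$, let $m^c_y$ be the largest multiplicity $l_D$ of a color $D\mid y$, with $m_y^c:=1$ if there is none. Set $\Delta^c:=\sum_y(1-1/m^c_y)\,y$. We are going to see that each simple root contributes a Platonic tuple, and that these tuples are almost totally ordered.

\begin{thm}\label{ThmColors}
We have $\deg\Delta^c<2$.
\end{thm}

If $Y=\AAA^1$, its coordinate lies in $\Oo(X)^B=\Oo(X)^G$, and there is no vertical color. So assume that $Y=\PP^1$. Let $z_0,z_1\in A$ be linear coordinates on $\tY$, and $\mu$ their common weight. For a simple root $\alpha$ and any $y\in\PP^1$, we have
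\[
N_\alpha:=\langle\mu,\alpha^\vee\rangle=\sum_{D\mid y}l_Dn_\alpha(D).
\]
We call $\alpha$ \textit{vertical} if $N_\alpha>0$. Every vertical color is moved by a vertical root.

\begin{lem}
A vertical root $\alpha$ moves exactly one color $D_{\alpha,y}$ over each $y\in\PP^1$, and no horizontal color.
\end{lem}
\begin{proof}
The divisor of $z_0/z_1$ is not $P_\alpha$-stable, so $k(X)^{P_\alpha}$ is a proper subfield of $k(Y)$. It is algebraically closed in $k(X)$, hence equals $k$. Thus $P_\alpha$ has an open orbit $P_\alpha/H$. The $B$-orbits in it correspond to the $H$-orbits in the projective line $B\backslash P_\alpha$. None of them is dense, so $H$ acts on this line through a finite group. The fibers of $P_\alpha/H\to B\backslash P_\alpha/H$ are the $B$-orbits, and the target is a smooth projective curve with function field $k(X)^B$, that is, $Y$. It remains to observe that a $B$-stable prime divisor is moved by $\alpha$ if and only if it meets the open $P_\alpha$-orbit.
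\end{proof}

Let $l_{\alpha,y}$ be the multiplicity of $D_{\alpha,y}$, and $\Delta_\alpha:=\sum_y(1-1/l_{\alpha,y})\,y$. We have $l_{\alpha,y}\,n_\alpha(D_{\alpha,y})=N_\alpha$, and $\Delta^c$ is the coefficientwise maximum of the $\Delta_\alpha$.

\begin{lem}\label{LemWronskian}
For vertical roots $\alpha$ and $\beta$, we have
\[
2-\frac{\langle\alpha,\beta^\vee\rangle}{N_\beta}=\sum_{y\in\PP^1}c_y,
\]
where $c_y=1-1/l_{\beta,y}$ if $D_{\alpha,y}=D_{\beta,y}$, and $c_y\ge1$ otherwise. In particular, $\deg\Delta_\alpha=2-2/N_\alpha$.
\end{lem}
\begin{proof}
Consider the Wronskian $J:=z_0\,\xi_{-\alpha}z_1-z_1\,\xi_{-\alpha}z_0$. It is a homogeneous element of $A$ of weight $2\mu-\alpha$, and a change of the coordinates $z_0,z_1$ multiplies it by a scalar. Let $D\mid y$, and choose the coordinates so that $z_0$ vanishes at $y$. Then $z_0=s_D^{l_D}z'$, and $s_D$ divides neither $z'$ nor $z_1$. We have
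\[
\xi_{-\alpha}z_0=l_Ds_D^{l_D-1}z'\,\xi_{-\alpha}s_D+s_D^{l_D}\,\xi_{-\alpha}z'.
\]
If $\alpha$ moves $D$, then $J$ has order exactly $l_D-1$ along $D$, by (\ref{EqLND}). In particular $J\neq0$. Otherwise $\xi_{-\alpha}s_D=0$, and this order is at least $l_D$. Now pair the identity $2\mu-\alpha=\sum_D\ord_D(J)\lambda_D$ with $\beta^\vee$, and divide by $N_\beta$. Only the $D_{\beta,y}$ contribute, and we get the formula with $c_y=\ord_{D_{\beta,y}}(J)/l_{\beta,y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmColors}]
If $\Delta_\alpha$ is supported on $\{y,y'\}$, then $1/l_{\alpha,y}+1/l_{\alpha,y'}=2/N_\alpha$. As both multiplicities divide $N_\alpha$, we get
\begin{equation}\label{EqCyclic}
l_{\alpha,y}=l_{\alpha,y'}=N_\alpha.
\end{equation}

Suppose that $\Delta_\alpha$ and $\Delta_\beta$ are not comparable. Both are then non-zero, so $N_\alpha,N_\beta\ge2$. Up to exchanging the two roots, $\langle\alpha,\beta^\vee\rangle\in\{0,-1\}$. There are points $y,y'$ with $l_{\alpha,y}<l_{\beta,y}$ and $l_{\alpha,y'}>l_{\beta,y'}$. By (\ref{EqCyclic}), the two divisors are not both supported on $\{y,y'\}$. So some third point $y''$ lies in the support of one of them. In \ref{LemWronskian}, we have $c_y,c_{y'}\ge1$, and every other point of the two supports contributes at least $1/2$. Therefore
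\[
\frac52\le2-\frac{\langle\alpha,\beta^\vee\rangle}{N_\beta}\le\frac52.
\]
Equality holds throughout. Hence $\alpha$ and $\beta$ are adjacent in the Dynkin diagram, $N_\beta=2$, both supports lie in $\{y,y',y''\}$, and $l_{\alpha,y''}=l_{\beta,y''}=2$. Since $\deg\Delta_\beta=1$ and $l_{\beta,y}>1$, the multiplicities of $\beta$ at $(y,y',y'')$ are $(2,1,2)$. Then $l_{\alpha,y}=1$, and those of $\alpha$ are $(1,2,2)$ by (\ref{EqCyclic}).

Now consider the maximal elements of the finite ordered set $\{\Delta_\alpha\}$, which we may suppose non-empty. Distinct maximal elements come from adjacent roots. A Dynkin diagram contains no triangle, so there are at most two of them. If there is only one, say $\Delta_\alpha$, then $\deg\Delta^c=2-2/N_\alpha$. If there are two, then $\Delta^c=\frac12(y+y'+y'')$.
\end{proof}

\begin{cor}\label{CorHom}
If no $G$-stable prime divisor of $X$ is vertical, for instance if $X$ is homogeneous, then $\tX$ has Gorenstein canonical singularities.
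\end{cor}
\begin{proof}
In this case $\Delta=\Delta^c$. Apply \ref{ThmColors}, \ref{ThmC1} and (F2).
\end{proof}

\subsection{Invariants of subgroups of complexity at most one}

\begin{thm}\label{ThmBoutot}
Let $H\subset G$ be a closed subgroup such that $G/H$ has complexity at most one, and let $V$ be an affine $G$-variety with rational singularities. Then $\Oo(V)^H$ is finitely generated with rational singularities.
\end{thm}
\begin{proof}
Recall that $G=G'\times C$, and write $HC=H'\times C$ with $H'\subset G'$. The homogeneous space $X:=G'/H'$ has complexity at most one and only constant units, and it is rational (\cite[Sec.~3.1]{Vezier}). Its Cox ring is finitely generated with rational singularities. This follows from \ref{CorHom} in complexity one, and from \ref{PropPres} and \ref{ThmLC} in complexity zero. By \cite[4.5.1.8]{ADHL}, we have $\cox(X)=\Oo(G')^{H_0}$, where $H_0$ is the intersection of the kernels of the characters of $H'$.

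The subgroup $H$ is normal in $HC$, and the quotient is a torus. So $H$ contains $H_0$, and $H/H_0\subset H'/H_0\times C$ is diagonalizable. Now
\[
\Oo(G)^H=(\cox(X)\otimes\Oo(C))^{H/H_0}\quad\text{and}\quad\Oo(V)^H\simeq(\Oo(V)\otimes\Oo(G)^H)^G.
\]
Products of varieties with rational singularities have rational singularities, so it suffices to apply (F3) twice.
\end{proof}

\begin{ex}\label{ExHesse}
The theorem fails in complexity two, even when the invariants are finitely generated. Let $S$ be the blow-up of $\PP^2$ at the nine base points of the Hesse pencil. This elliptic surface has finite Mordell--Weil group, so $\cox(S)$ is finitely generated (\cite{Totaro}). The divisor $-K_S$ is not big, so $\cox(S)$ does not have rational singularities, by \ref{LemGOST} and (F2). Let $N\simeq\GG_a^6$ be the kernel of a linear map $k^9\to k^3$ sending the basis vectors to representatives of the nine points. View it inside the maximal unipotent subgroup $\GG_a^9$ of $\SL_2^9$. By a theorem of Mukai, $\cox(S)\simeq\Oo((k^2)^9)^N$ (\cite{Mukai}, \cite{Totaro}).

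Let $G:=\SL_2^9\times\GG_m$ act on $V:=(k^2)^9\times\GG_m$. Let $H$ be generated by $N$ and the elements $(\delta_t,\dots,\delta_t,t)$, where $\delta_t:=\mathrm{diag}(t,t^{-1})$. Then $\Oo(V)^H\simeq\cox(S)$. The complexity of $G/H$ is the codimension of a general $H$-orbit in the flag variety $(\PP^1)^9$, which is $9-7=2$.
\end{ex}

\end{document}
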